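\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\renewcommand\P{{\mathbb P}}
\renewcommand\phi{\varphi}
\newcommand\Rat{\mathrm{Rat}}
\newcommand\id{\mathrm{id}}

\begin{document}

\title[A short proof of Ye's theorem]{Rational functions sharing a maximal measure: a short proof of Ye's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ye proved that a generic rational function $f$ of degree $d\geq 3$ shares its measure of maximal entropy only with its iterates. In degree two, one must add the functions $\sigma_f\circ f^n$, where $\sigma_f$ is the deck involution of $f$. We give a short proof, valid on an explicit Zariski open set in every degree. It uses only textbook facts, and needs neither the Levin--Przytycki theorem nor a classification of the decompositions of iterates. The argument rests on one curve of genus at least two, a component of $f^3(x)=f^3(y)$.
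\end{abstract}

\maketitle

\section{Introduction}

Let $\Rat_d$ be the variety of complex rational functions of degree $d\geq 2$. Each $f\in\Rat_d$ has exactly one invariant probability measure $\mu_f$ of entropy $\log d$; see \cite{Ly}, \cite{FLM} and \cite{Ma}. This article is about the set
$$M_f=\{g\in\C(z):\ \deg g\geq 2 \textup{ and } \mu_g=\mu_f\}.$$
It always contains the iterates $f^n$. When $d=2$, it also contains the functions $\sigma_f\circ f^n$, where $\sigma_f$ is the M\"obius involution with $f\circ\sigma_f=f$.

As in \cite{Ye}, a property is {\bf generic} if it holds outside countably many proper Zariski closed subsets of $\Rat_d$, and {\bf general} if it holds outside one such subset. The main theorem of Ye \cite[Theorem 1.2]{Ye} says that $M_f$ has no further elements when $f$ is generic. We prove this under two explicit conditions. Let $S$ be the set of critical values of $f$.
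\begin{itemize}
\item[(A)] The set $S\cup f(S)\cup f^2(S)$ has $6d-6$ points, the largest possible number.
\item[(B)] The identity is the only M\"obius transformation that maps each of the sets $S$, $f(S)$, $f^2(S)$ onto itself.
\end{itemize}

\begin{theorem}\label{main}
Let $d\geq 2$. A general $f\in\Rat_d$ satisfies \textup{(A)} and \textup{(B)}. For every $f$ satisfying these conditions,
\begin{itemize}
\item $M_f=\{f^n: n\geq 1\}$, if $d\geq 3$;
\item $M_f=\{f^n,\ \sigma_f\circ f^n: n\geq 1\}$, if $d=2$.
\end{itemize}
\end{theorem}

It is convenient to allow degree one. Let $E_f$ be the set of nonconstant rational functions $g$ with $g^*\mu_f=(\deg g)\,\mu_f$. Its elements of degree at least two form $M_f$. Theorem \ref{main} is obtained in two steps, one analytic and one algebraic.

\begin{theorem}\label{relation}
Suppose that $f$ satisfies \textup{(A)}. For every $g\in E_f$ there are integers $n\geq 0$ and $k\geq 3$ with
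\begin{equation}\label{eqrel}
f^{n+k}\circ g=f^n\circ g\circ f^k.
\end{equation}
\end{theorem}

\begin{theorem}\label{descent}
Suppose that $f$ satisfies \textup{(A)} and \textup{(B)}. For every $g\in E_f$ there are integers $a,b\geq 0$ with $f^a\circ g=f^b$.
\end{theorem}

Both steps use the closure $V_3\subset\P^1\times\P^1$ of the set
$$\{(x,y):\ f^3(x)=f^3(y),\ f^2(x)\neq f^2(y)\}.$$
Under (A) it is a smooth curve of genus at least two. So it admits no nonconstant holomorphic map from $\C$. This makes the local symmetries of $\mu_f$ rigid, which gives Theorem \ref{relation}. It also admits no self-map of degree greater than one. Together with (\ref{eqrel}), this lets us divide the degree of $g$ by $d$, which gives Theorem \ref{descent} by induction.

\medskip
\noindent{\bf Historical background and related results.}
Levin \cite{Le} and Levin--Przytycki \cite{LP} showed that, for non-exceptional maps, $\mu_f=\mu_g$ forces a functional equation between iterates of $f$ and $g$. Ye's proof starts from their theorem. It then uses genus estimates, Epstein's result that $f\mapsto f^n$ is an immersion, the injectivity of this map at general points, and the Schmidt--Steinmetz description \cite{SS} of the polynomials with a given Julia set.

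Ye asked whether ``generic'' can be improved to ``general''. The answer is already known to be yes. Pakovich \cite{P1} proved it for $d\geq 4$, by combining the Levin--Przytycki theorem with a classification of all decompositions of $f^n$. That classification uses monodromy groups and the Sylvester--Schur theorem. In \cite{P2} he extended it to $d=2$ and $d=3$ by two further arguments, and Zhang \cite{Zh} gives the consequence for measures in all degrees.

What we offer is therefore a new proof. Its main new step is the induction through self-maps of $V_3$. This replaces both the study of the iteration map and the decomposition theory, and it is the same in every degree. It does not recover Pakovich's results on decompositions.

Several other ideas are borrowed. Cancelling $f$ on the left by a genus bound is due to Ye \cite{Ye}. The genera in Proposition \ref{genus} for $m=1$, and for $m=d=2$, are computed in \cite{P1} and \cite{P2}, where critical values are also used to exclude M\"obius symmetries. Theorem \ref{relation} is a relation of Levin--Przytycki type, and Proposition \ref{rigid} is a case of Levin's rigidity theorem. We prove both in full, following Levin's strategy \cite{Le}: normal families of symmetries, rescaling at repelling points, and the petal argument (for which see also \cite[Section 5]{Ye}). Obtaining normality from a bound on pulled-back measures appears in Dujardin--Favre--Gauthier \cite[Lemma 2.3]{DFG}. More general local rigidity theorems are in \cite{DFG} and \cite{JX}.

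\medskip
\noindent{\bf Outline of article.}
Section \ref{curves} describes the curves $f^m(x)=f^m(y)$ for $m\leq 3$. Section \ref{measure} proves Theorem \ref{relation}. Section \ref{final} proves Theorems \ref{descent} and \ref{main}.

\section{Components of the curves $f^m(x)=f^m(y)$}\label{curves}

In this section and the next, $f\in\Rat_d$ satisfies (A). Thus $f$ has $2d-2$ critical points $c$, each of local degree two, and the points $f^i(c)$ with $1\leq i\leq 3$ are all distinct.

Let $1\leq m\leq 3$. A point $x$ is critical for $f^m$ exactly when $f^i(x)=c$ for some $0\leq i<m$ and some critical point $c$ of $f$. By (A), the value $f^m(x)=f^{m-i}(c)$ determines both $i$ and $c$. Hence:
\begin{itemize}
\item[($*$)] The critical points of $f^m$ over $f^{m-i}(c)$ are the $d^i$ distinct points of $f^{-i}(c)$, and each has local degree two.
\end{itemize}

For $m\geq 0$, put
$$Z_m=\{(x,y)\in\P^1\times\P^1:\ f^m(x)=f^m(y)\}.$$
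This curve has bidegree $(d^m,d^m)$ and no horizontal or vertical component. For $m\geq 1$, let $V_m$ be the union of the components of $Z_m$ that do not lie in $Z_{m-1}$. It has bidegree $(r_m,r_m)$, where $r_m=d^m-d^{m-1}$.

\begin{prop}\label{genus}
For $m=1,2,3$, the curve $V_m$ is smooth and irreducible, of genus $(r_m-1)^2$. In particular, $V_3$ has genus at least two, $V_2$ has positive genus, and $V_1$ has positive genus if $d\geq 3$.
\end{prop}

\begin{proof}
The curve $Z_m$ is smooth at $(x,y)$ unless $x$ and $y$ are both critical for $f^m$. In that case ($*$) shows that $Z_m$ has the equation $\xi^2=\eta^2$ in suitable local coordinates, so it has two smooth branches. It also shows that $(x,y)\in Z_i\subset Z_{m-1}$ for some $i<m$. At least one branch therefore belongs to $Z_{m-1}$, and at most one to $V_m$. So $V_m$ is smooth.

Two components of $V_m$ would meet, since neither is horizontal or vertical. Hence $V_m$ is irreducible. By the adjunction formula, a smooth irreducible curve of bidegree $(r,r)$ has genus $(r-1)^2$.
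\end{proof}

\begin{lemma}\label{last}
Let $u,v:X\to\P^1$ be nonconstant holomorphic maps on a compact Riemann surface. Suppose that $f^N\circ u=f^N\circ v$, with $N\geq 0$ minimal. If $1\leq m\leq N$, then $(f^{N-m}\circ u,\,f^{N-m}\circ v)$ is a nonconstant map from $X$ to $V_m$.
\end{lemma}

\begin{proof}
The map takes values in $Z_m$. By minimality of $N$, it sends only finitely many points into $Z_{m-1}$. All other points go to $V_m$, which is closed.
\end{proof}

\begin{lemma}\label{factor}
If a rational function $u$ satisfies $u(x)=u(y)$ for all $(x,y)\in V_3$, then $u=h\circ f^3$ for some rational function $h$.
\end{lemma}

\begin{proof}
Let $x,y$ lie in one regular fiber of $f^3$. If $f^2(x)\neq f^2(y)$, then $(x,y)\in V_3$ and $u(x)=u(y)$. Otherwise choose $z$ in that fiber with $f^2(z)\neq f^2(x)$; then $u(x)=u(z)=u(y)$. So $u$ is constant on the regular fibers of $f^3$, and it descends to a rational function $h$.
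\end{proof}

\section{Maps preserving the measure of maximal entropy}\label{measure}

In this section we prove Theorem \ref{relation}. Write $\mu=\mu_f$. We use two standard properties of this measure, valid for every rational function of degree $d\geq 2$; see \cite{Ly}, \cite{FLM} and \cite{Si}.
\begin{itemize}
\item It is the unique probability measure without atoms such that $f^*\mu=d\mu$. Its support is the Julia set $J_f$.
\item Locally, it is the Laplacian of a continuous subharmonic function $G$.
\end{itemize}
For a holomorphic map $\phi$ into $\P^1$, the pullback $\phi^*\mu$ is locally $\Delta(G\circ\phi)$. It gives a Borel set $B$ the mass of $\phi(B)$ counted with multiplicity. Since $G$ is continuous,
\begin{equation}\label{cont}
\phi_n\to\phi \textup{ locally uniformly}\quad\Longrightarrow\quad \phi_n^*\mu\to\phi^*\mu \textup{ weakly}.
\end{equation}
We also use the linearization of repelling points, the flower theorem, and the density of repelling periodic points in $J_f$; see \cite[Sections 8, 10, 14]{Mi}.

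\subsection{Symmetries at a repelling point}
Let $q$ be any repelling periodic point of $f$, with period $p$ and multiplier $\lambda$. Its Poincar\'e function is a holomorphic map $L:\C\to\P^1$, injective near $0$, with
$$L(0)=q,\qquad L(\lambda z)=f^p(L(z)).$$
The measure $\nu=L^*\mu$ is locally finite, has no atoms, and has $0$ in its support. It satisfies $\nu(\lambda B)=d^p\nu(B)$. By a {\bf symmetry} we mean an injective holomorphic function $\phi$, defined on a disk centered at $0$, with $\phi^*\nu=\nu$.

\begin{lemma}\label{zoom}
Let symmetries $\phi_n$ converge to a symmetry $\phi$, uniformly on a disk centered at $0$. If $k_n\to\infty$ and $\lambda^{k_n}\phi_n(0)\to t\in\C$, then $\nu$ is invariant under the map $z\mapsto\phi'(0)z+t$ of $\C$.
\end{lemma}

\begin{proof}
The maps $\lambda^{k_n}\phi_n(\lambda^{-k_n}z)$ preserve $\nu$, and their domains exhaust $\C$. Their values at $0$ tend to $t$, and their derivatives $\phi_n'(\lambda^{-k_n}z)$ tend to $\phi'(0)$ locally uniformly. Compose with $L$ and apply (\ref{cont}).
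\end{proof}

\begin{lemma}\label{rotation}
A symmetry $\phi$ with $\phi(0)=0$ is a rotation.
\end{lemma}

\begin{proof}
Put $a=\phi'(0)$. Lemma \ref{zoom}, with $\phi_n=\phi$, shows that $z\mapsto az$ preserves $\nu$. The disks $\{|z|<|a|^j\}$, $j\in\mathbb Z$, then have the same positive mass. As $\nu$ has no atom at $0$, we get $|a|=1$.

Suppose that the symmetry $\tau=\phi/a$ is not the identity. By the flower theorem, every $z\neq 0$ near $0$ has a neighborhood $W$ on which the iterates of $\tau$, or those of $\tau^{-1}$, converge uniformly to $0$. These iterates preserve $\nu$, so $\nu(W)\leq\nu(\{0\})=0$. Then $\nu$ vanishes near $0$, a contradiction.
\end{proof}

\begin{lemma}\label{translation}
The measure $\nu$ is not invariant under any nonzero translation.
\end{lemma}

\begin{proof}
The translations preserving $\nu$ form a closed subgroup $T$ of $\C$ with $\lambda T=T$. For $t\in T$ and large $n$, the point $\lambda^{-n}t$ lies in the identity component of $T$, and hence so does $t$. Thus $T$ is a real subspace. Suppose $T\neq 0$. After replacing $L(z)$ by $L(cz)$ for a suitable $c\neq0$, we have $T=\R$ or $T=\C$.

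We claim that every symmetry $\phi$ is affine. If $T=\C$, then $\nu$ is a multiple of area, so $|\phi'|=1$ and the claim holds. Let $T=\R$. The symmetries $\phi_n(z)=\phi^{-1}(\phi(z)+\lambda^{-n})$ tend to the identity near $0$, and $\lambda^n\phi_n(0)\to 1/\phi'(0)$. By Lemma \ref{zoom}, $\phi'(0)$ is real. Applying this to $z\mapsto\phi(x+z)$, we see that $\phi'(x)$ is real for all small real $x$. Hence $t=\phi(x)-\phi(0)$ is real too, and
$$z\mapsto\phi^{-1}(\phi(x+z)-t)$$
is a symmetry fixing $0$. Lemma \ref{rotation} gives $|\phi'(x)|=|\phi'(0)|$. So $\phi'$ is constant on a real interval, which proves the claim.

Put $F=f^3\circ L$, so that $F^*\mu=d^3\nu$. The function $F$ has countably many critical values, and $L$ omits at most two values. Choose $x\in\R$ so that $F(x)$ is neither a critical value of $F$ nor the image under $f^3$ of a value omitted by $L$. Then some point of $V_3$ has the form $(L(x),L(w))$, and $F$ is injective near $x$ and near $w$. The equations
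$$F(\phi(z))=F(x+z),\qquad \phi(0)=w$$
define a symmetry $\phi$, because $x\in T$. By the claim, $\phi$ is affine. So
$$z\mapsto\big(L(x+z),\,L(\phi(z))\big)$$
is a nonconstant holomorphic map from all of $\C$ to $Z_3$. It sends $0$ to a smooth point of $Z_3$ lying on $V_3$, so its image lies in $V_3$. But the universal cover of $V_3$ is the disk, by Proposition \ref{genus}. This contradicts Liouville's theorem.
\end{proof}

\subsection{Rigidity and the functional equation}

\begin{prop}\label{rigid}
Let $U\subset\P^1$ be a domain meeting $J_f$. Suppose that holomorphic maps $\sigma_n:U\to\P^1$ satisfy $\sigma_n^*\mu=\mu$ on $U$ and converge locally uniformly to the identity. Then $\sigma_n=\id$ for all large $n$.
\end{prop}

\begin{proof}
Take a repelling periodic point $q\in U$, with $L$, $\lambda$, $\nu$ as above. For large $n$, the maps $\phi_n=L^{-1}\circ\sigma_n\circ L$ are symmetries on a fixed small disk $D$, and they tend to the identity. Suppose that $\phi_n(0)\neq 0$ for infinitely many $n$. For these $n$, choose $k_n$ with
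$$1\leq|\lambda^{k_n}\phi_n(0)|<|\lambda|.$$
Then $k_n\to\infty$. Along a subsequence, Lemma \ref{zoom} produces a nonzero translation preserving $\nu$, contrary to Lemma \ref{translation}.

So for large $n$ we have $\sigma_n(q)=q$, and $\phi_n$ is a rotation by Lemma \ref{rotation}. Take a second repelling periodic point $q'\in L(D)$. By the same argument, $\sigma_n(q')=q'$ for large $n$. The rotation $\phi_n$ then has two fixed points in $D$, so it is the identity. As $U$ is connected, $\sigma_n=\id$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{relation}.}
Let $e=\deg g$, and fix a repelling periodic point, with $p$, $\lambda$, $L$, $\nu$ as above. Define $\psi_j:\C\to\P^1$ for $j\geq 0$ by
$$\psi_j(z)=f^{pj}\circ g\circ L(\lambda^{-j}z).$$
These maps all have the same pullback: $\psi_j^*\mu=d^{pj}\,e\,d^{-pj}\,\nu=e\nu$.

They form a normal family. Indeed, choose $\delta>0$ so that every spherical disk of radius $\delta$ has $\mu$-mass less than $1/4$. Each point of $\C$ lies in a disk $D$ with $e\nu(D)<1/2$. The complement of $\psi_j(D)$ has $\mu$-mass greater than $1/2$, so it contains three points at mutual distances at least $\delta$. The M\"obius transformations sending such triples to $(0,1,\infty)$ form a compact set, so Montel's theorem applies on $D$.

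Let $\psi$ be the limit of a subsequence. By (\ref{cont}), $\psi^*\mu=e\nu$, so $\psi$ is nonconstant. As $\nu$ has no atoms, $\psi$ is injective on some disk of positive $\nu$-mass. The image $U$ of this disk meets $J_f$. On $U$, the maps $\psi_j\circ\psi^{-1}$ preserve $\mu$ and tend to the identity along the subsequence. By Proposition \ref{rigid}, $\psi_j=\psi$ for infinitely many $j$.

In particular, $\psi_{j+l}=\psi_j$ for some $j\geq0$ and $l\geq 3$. Evaluating at $\lambda^{j+l}z$ gives
$$f^{pj+pl}\circ g\circ L=f^{pj}\circ g\circ f^{pl}\circ L.$$
Since $L$ is nonconstant, (\ref{eqrel}) holds with $n=pj$ and $k=pl$. \qed

\section{The set $M_f$ for a general rational function}\label{final}

In this section we prove Theorem \ref{descent}, check that (A) and (B) are general conditions, and deduce Theorem \ref{main}.

\medskip
\noindent{\bf Proof of Theorem \ref{descent}.}
We use induction on $e=\deg g$. Let $\pi_1,\pi_2:V_3\to\P^1$ be the coordinate projections. Since $k\geq 3$, the right side of (\ref{eqrel}) takes the same value at $x$ and $y$ whenever $(x,y)\in V_3$. So there is a least $N\geq 0$ with
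$$f^N\circ g\circ\pi_1=f^N\circ g\circ\pi_2.$$

{\em Case $N\geq 3$.} Put $u=f^{N-3}\circ g$. By Lemma \ref{last}, $\Phi(x,y)=(u(x),u(y))$ maps $V_3$ to itself. From $\pi_1\circ\Phi=u\circ\pi_1$, this self-map has degree $\deg u$. As $V_3$ has genus at least two, the Riemann--Hurwitz formula forces $\deg u=1$. Thus $N=3$ and $e=1$. Lemma \ref{factor} now gives
$$f^3\circ g=h\circ f^3,$$
where $g$ and $h$ both have degree one. It follows that $f^3$ has as many critical points over $h(v)$ as over $v$, for every $v\in\P^1$. By ($*$), this number is $d^2$ on $S$, is $d$ on $f(S)$, is $1$ on $f^2(S)$, and is $0$ elsewhere. So $h=\id$ by (B), and $f^3\circ g=f^3$.

{\em Case $N\leq 2$.} Lemma \ref{factor} gives
$$f^2\circ g=h\circ f^3,\qquad \deg h=e/d.$$
In particular, this case does not occur when $e=1$. We have
$$(f^3)^*(h^*\mu)=d^2e\,\mu=(f^3)^*\big((e/d)\,\mu\big),$$
and pushing forward by $f^3$ shows that $h\in E_f$. By induction, $f^a\circ h=f^b$ for some $a,b\geq 0$. Hence $f^{a+2}\circ g=f^{b+3}$. \qed

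\begin{prop}\label{open}
For every $d\geq 2$, conditions \textup{(A)} and \textup{(B)} together define a nonempty Zariski open subset of $\Rat_d$.
\end{prop}

\begin{proof}
Consider the tuples $(f,c_1,\dots,c_{2d-2})$ in which the $c_j$ list the critical points of $f$ with multiplicity. They form a closed subvariety of $\Rat_d\times(\P^1)^{2d-2}$. Condition (A) fails when two of the points $f^i(c_j)$, $1\leq i\leq 3$, coincide. Where (A) holds, (B) fails when some nontrivial permutation of these points preserves the index $i$ and all cross-ratios. So the tuples violating (A) or (B) form a Zariski closed set. Its projection to $\Rat_d$ is closed, since $(\P^1)^{2d-2}$ is projective. It remains to give one example in each degree.

For $d=2$, take $f(z)=(z+2)^2/(z+1)^2$. Then
$$S=\{0,\infty\},\qquad f(S)=\{4,1\},\qquad f^2(S)=\{36/25,\ 9/4\}.$$
The only nontrivial M\"obius transformation preserving the first two sets is $4/z$, and it does not preserve the third.

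Let $d\geq 3$. There is an $f_0\in\Rat_d$ whose set $S$ of critical values has $2d-2$ points: apply Riemann's existence theorem to the transpositions $(1\,2),(1\,2),\dots,(1\,d),(1\,d)$, which define a connected cover of genus zero. The group $\Gamma$ of M\"obius transformations preserving $S$ is finite. Each function $f=f_0\circ\alpha$, with $\alpha\in PSL_2(\C)$, also has critical values $S$. It satisfies (A) and (B) provided that, for all $v,v'\in S$,
\begin{align*}
f^i(v)&\neq f^j(v') &&\textup{for } 0\leq i,j\leq 2 \textup{ with } (i,v)\neq(j,v'),\\
\gamma(f(v))&\neq f(v') &&\textup{for } \gamma\in\Gamma\setminus\{\id\}.
\end{align*}
These are finitely many Zariski open conditions on $\alpha$. Since $PSL_2(\C)$ is irreducible, it suffices to satisfy them one at a time.

By the choice of $\alpha$, we can make $f$ send any two distinct points to any two distinct points. For a condition of the first kind, make $v$ and $v'$ fixed if $v\neq v'$, and make $v,f(v),f^2(v)$ distinct if $v=v'$. For one of the second kind, let $f(v)$ be a point $w$ with $\gamma(w)\neq w$; if $v'\neq v$, also take $f(v')\notin\{w,\gamma(w)\}$.
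\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The first assertion is Proposition \ref{open}. The listed functions lie in $M_f$, because $f^*\mu=d\mu$ and, when $d=2$, $\sigma_f^*\mu=\frac12(f\circ\sigma_f)^*\mu=\mu$.

Conversely, let $g\in M_f$. Theorem \ref{descent} gives $f^a\circ g=f^b$, and $s=b-a\geq 1$ by comparing degrees. Let $N\geq 0$ be minimal with
$$f^N\circ g=f^N\circ f^s.$$
By Lemma \ref{last}, there is a nonconstant holomorphic map $\P^1\to V_m$ whenever $1\leq m\leq N$. No such map exists if $V_m$ has positive genus. So Proposition \ref{genus} gives $N=0$ when $d\geq 3$, and then $g=f^s$. When $d=2$ it gives $N\leq 1$. Then $f\circ g=f\circ f^s$, so $g=f^s$ or $g=\sigma_f\circ f^s$. \qed

\end{document}
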